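\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[left=2.5cm,top=3cm,right=3cm]{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{examp}{Example}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\one{\mathbf{1}}
\newcommand\pre{\mathrm{pre}}
\newcommand\post{\mathrm{post}}

\begin{document}
\title{Persistent Petri nets: criteria and exact complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Petri net is persistent if, as in a Chip Firing Game, firing one transition never disables another. Persistence, and reachability in persistent nets, have been known to be decidable since 1980, but it has remained open whether either problem is primitive recursive. We show that both are EXPSPACE-complete. The upper bound comes from a description of the firing counts by systems of linear inequalities of doubly exponential size. The lower bound comes from a zero test that involves no conflict. We obtain the same complexity for containment and equality of reachability sets, and for the larger class of weakly persistent nets.

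\noindent\textit{\textbf{Keywords.}} Chip Firing Game, EXPSPACE, linear inequalities, persistence, Petri net, reachability, semilinear set, ULD lattice
\end{abstract}

\section{Introduction}
Petri nets and vector addition systems are basic models of concurrent computation. Persistence is a classical condition under which the outcome of such a computation does not depend on the order of its steps. It appears in the work of Karp and Miller \cite{KM69} and of Keller \cite{K75}.

A net has \emph{places}, which store chips, and \emph{transitions}. Firing a transition removes prescribed numbers of chips from some places and adds prescribed numbers to some places. The net is \emph{persistent} if, in every reachable configuration, a firable transition stays firable when a different one is fired. The Chip Firing Game (CFG) \cite{BL92} is an example: each vertex is a place, and the only transition that takes chips from it is the firing of this vertex. The firing counts of a terminating persistent net form an upper locally distributive (ULD) lattice. Every finite ULD lattice arises from such a net \cite{Kn09}, while only some arise from CFGs.

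Landweber and Robertson \cite{LR78} proved, without giving an algorithm, that the reachability set of a persistent net is semilinear. Grabowski \cite{G80}, Mayr \cite{Ma81} and M\"uller \cite{Mu80} made this effective, so that persistence and reachability in persistent nets are decidable. Their algorithms come with no primitive recursive bound, and the existence of such a bound is recorded as open in \cite{EN94}; see also \cite{HRY93}. To our knowledge, the best lower bound so far is PSPACE-hardness \cite{CEP95,HRY93}, and the best upper bound is the Ackermannian one inherited from general reachability \cite{JLL77,LS19}. This route cannot give more, since general reachability is Ackermann-complete \cite{CO21,L21}. Much better bounds are known for subclasses in which the shape of the net forces persistence, such as conflict-free nets \cite{HR88} and CFGs \cite{HKT17,BDJO26}.

The same questions arise for the \emph{weakly persistent} nets of Yamasaki \cite{Y81}, which allow some conflicts, for instance mutual exclusion. They also arise for containment and equality of reachability sets. These two problems are undecidable for general nets \cite{H76} and decidable for weakly persistent nets, again with no known primitive recursive bound.

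We prove that all these problems are EXPSPACE-complete. Our approach has some resemblance to the method by which Pham and Phan \cite{PP13} recognize the lattices generated by CFGs. They treat each single firing of a vertex as an object of its own, namely a meet-irreducible of the lattice. They then express firability by linear inequalities, with enough slack for a real solution to be rounded. In our proof, the firings that remain to be done become chips on new places, and the long middle part of an execution is replaced by a system of linear inequalities. In \cite{PP13} the unknowns are edge multiplicities, whereas here they count repetitions of short loops. A new difficulty is that the lattice is not given and may be infinite. To extract a small system from the net we use the technique of Rackoff \cite{R78}, in a form close to that of Leroux \cite{L13}.

For the lower bound we use the repeated squaring of Lipton \cite{Li76}. His nets guess whether a counter is zero, so they are not persistent. We replace the guess by a transfer that runs concurrently with the main program and whose end is detected by counting.

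Section \ref{prelim} fixes the notation and collects the results we need. Section \ref{system} constructs the system of inequalities. Sections \ref{pers} and \ref{reach} derive criteria and algorithms from it, and Section \ref{lower} shows that their complexity cannot be improved. Some remaining questions are listed at the end.

\section{Preliminary definitions and previous results}\label{prelim}
\subsection{Notations and definitions}
A \emph{Petri net} $N$ consists of disjoint non-empty finite sets $P$ of places and $T$ of transitions, vectors $\pre_t,\post_t\in\N^P$ for $t\in T$, and an initial configuration $c_0\in\N^P$. We write a transition as $\pre_t\to\post_t$, with vectors displayed as sums of places. A place $p$ is an \emph{input} of $t$ if $\pre_t(p)>0$. The transition $t$ is \emph{firable} in $c\in\N^P$ if $c\geq\pre_t$, and firing it gives $c-\pre_t+\post_t$. An \emph{execution} is a sequence of transitions that is firable in $c_0$. Vectors are compared entry by entry, $|x|$ is the sum of the entries of a non-negative vector $x$, and $\one_t$ is a unit vector.
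\begin{itemize}
\item The \emph{shotvector} $sh(\sigma)\in\N^T$ counts the occurrences of each transition in $\sigma$. The set of shotvectors of executions is denoted by $X$.
\item We put $\Delta x=\sum_t x(t)(\post_t-\pre_t)$ and $c_x=c_0+\Delta x$. The \emph{reachability set} is $R(N)=\{c_x:x\in X\}$.
\item A configuration $c$ has a \emph{conflict} if there are distinct transitions $t,u$, both firable in $c$, such that $tu$ is not firable in $c$. The net is \emph{persistent} if no configuration of $R(N)$ has a conflict.
\item For $y\leq y'$ in $X$ we write $y\leadsto y'$ if some sequence with shotvector $y'-y$ is firable in $c_y$. We call $x\in X$ \emph{regular} if $y\leadsto y'$ for all $y,y'\in X$ with $y\leq y'\leq x$. The net is \emph{weakly persistent} if all elements of $X$ are regular.
\item For a set $J$ of places, a sequence is \emph{$J$-firable} if it is firable once the places outside $J$ are deleted. Such sequences act on vectors of $\N^J$.
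\item The \emph{linear set} with \emph{base} $b$ and \emph{periods} $\pi_1,\dots,\pi_k$ is $\{b+\sum_i n_i\pi_i:n_i\in\N\}$. The base and the periods are non-negative integral vectors. The set is \emph{$B$-linear} if $|b|\leq B$ and $|\pi_i|\leq B$ for all $i$.
\end{itemize}

Numbers in the input are written in binary. Throughout, $d$ and $K$ are integers such that $d\geq|P|+|T|$, $K\geq 2d$, and no entry of $c_0$, $\pre_t$ or $\post_t$ exceeds $K$. We put
$$e=(2d+5)!+2,\qquad h_j=K^{e^j},\qquad B=h_{d+1}^{\,2d+2},\qquad \Lambda=B^{7d^2}.$$
Thus $\Lambda$ has $2^{O(d^2\log d)}\log K$ binary digits.

\textbf{Remark.} We often use the following facts. Firability of a sequence is checked place by place. Adding chips preserves it. A place that holds at least $K\ell$ chips cannot obstruct a sequence of length at most $\ell$.

\subsection{Previous results}
\begin{theo}[Pottier \cite{Po91}]\label{pottier}
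Let $Az=b$ be a system of $m$ equations with integral coefficients, and suppose that the absolute values in each row of $(A\,|\,b)$ sum to at most $S$. Then every non-negative integral solution is a sum $z_0+z_1+\dots+z_k$ of non-negative integral vectors such that $Az_0=b$, $Az_i=0$ for $i\geq1$, and $|z_i|\leq(1+S)^m$ for all $i$.
\end{theo}
Pottier bounds the minimal solutions of homogeneous systems. The form above follows by writing $(z,1)$ as a sum of minimal solutions for the matrix $(A\,|\,{-b})$.

\begin{theo}[Rackoff \cite{R78}]\label{rackoff}
Consider a net with at most $n$ places and a configuration $b$. Suppose that the entries of $b$ and of all vectors $\pre_t$ are at most $W$, where $W\geq1$. If a configuration $\geq b$ can be reached from a configuration $c$, then one can be reached from $c$ in at most $(2W)^{(n+1)!}$ steps.
\end{theo}
The bound does not depend on $c$. It comes from Rackoff's recurrence $\ell_0=1$, $\ell_{i+1}=(W\ell_i)^{i+1}+\ell_i$, which gives $2W\ell_{i+1}\leq(2W\ell_i)^{i+2}$.

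A \emph{counter machine} is a deterministic finite program whose instructions increment a counter, decrement a counter, branch on whether a counter is zero, accept or reject. The usual simulation of Turing machines by counters gives the following.

\begin{theo}[Fischer, Meyer and Rosenberg \cite{FMR68}]\label{machine}
For every language in EXPSPACE there is a polynomial-time map that sends a word to a counter machine $M$ and a number $n$, written in unary, with these properties. Started with all counters zero, $M$ keeps its counters between $0$ and $2^{2^n}$, halts with all counters zero, and accepts if and only if the word is in the language.
\end{theo}

The next lemma is essentially due to Keller \cite{K75}. We prove it because we need it for nets that are persistent only up to a given length.

\begin{lem}\label{keller}
Let $x\in X$. If $c_z$ has no conflict for any $z\in X$ with $|z|<|x|$, then $x$ is regular. In particular, persistent nets are weakly persistent.
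\end{lem}
\begin{proof}
Let $y\leq y'\leq x$ with $y,y'\in X$. We prove $y\leadsto y'$ by induction on $|y|$, the case $y=0$ being clear. Write $y=y_0+\one_t$, where $y_0\in X$ and $t$ is firable in $c_{y_0}$. By induction a sequence with shotvector $y'-y_0$ is firable in $c_{y_0}$. It has the form $u_1\cdots u_k\,t\,\rho$ with all $u_i\neq t$. The configurations in which $u_1,\dots,u_k$ are fired have no conflict. Hence $t$ is firable in each of them, and $t$ can be exchanged successively with $u_k,\dots,u_1$. So $u_1\cdots u_k\,\rho$ is firable in $c_y$.
\end{proof}

\section{A system of linear inequalities for regular shotvectors}\label{system}
Every $x\in X$ satisfies the linear inequalities $c_x\geq0$. They are not sufficient, even for persistent nets.

\begin{examp}
Take two empty places $p,r$ and the transitions $t_1:0\to p$, $t_2:2p\to r$ and $t_3:r\to p$. No two transitions share an input, so the net is persistent. The execution $t_1(t_1t_2t_3)^n$ shows that $(n+1,n,n)\in X$. The vector $x=(n,n,n)$ satisfies $c_x=0$, but it is not in $X$ for $n\geq1$, because every firing leaves a chip somewhere.
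\end{examp}

The obstruction comes from places with few chips. We shall confine it to a short beginning and a short end of the execution. In this section $N$ is an arbitrary net and $x\in X$ is a fixed regular shotvector.

Let $N^x$ be obtained from $N$ by adding, for each $t\in T$, a place that is also called $t$. This place starts with $x(t)$ chips, loses one at each firing of $t$, and never receives any. The set of places is now $V=P\cup T$, and the reachable configurations are
$$a_y=(c_y,\,x-y)\qquad(y\in X,\ y\leq x).$$
Since $x$ is regular, $a_{y'}$ can be reached from $a_y$ whenever $y\leq y'\leq x$ and $y,y'\in X$. When $N$ is a CFG and $x$ leads to its fixed point, the chips of $a_y$ on the new places correspond to the meet-irreducibles above $c_y$, as in \cite{PP13}.

We first separate the places that can be filled quickly from those that then stay small.

\begin{lem}\label{extract}
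There are a partition $V=I\cup J$, a number $h\in\{h_0,\dots,h_d\}$ and a vector $y\in X$ with $y\leq x$ and $|y|\leq h_{d+1}$ such that, for $H=h^{e-2}$ and $q=a_x|_J$, the following hold.
\begin{itemize}
\item[1.] $a_y|_J=q$.
\item[2.] $a_y(i)\geq KH$ for every $i\in I$.
\item[3.] Every vector reached from $q$ by a $J$-firable sequence has all entries less than $h$.
\end{itemize}
\end{lem}
\begin{proof}
Start with $y=0$ and $J=V$. We fire sequences in $N^x$ and shrink $J$, keeping the invariant that $a_y(i)\geq h_{|J|+1}$ for every $i\notin J$.

At a given step put $h=h_{|J|}$ and $H=h^{e-2}$. We have $h_{|J|+1}=h^e\geq Kh^d+KH$. So a sequence of length at most $h^d$ that is $J$-firable in $a_y$ is firable in $a_y$, and it leaves at least $KH$ chips on each place outside $J$. Let $Q$ be the set of vectors reached from $a_y|_J$ by $J$-firable sequences. We distinguish two cases.
\begin{itemize}
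\item[a.] Some vector of $Q$ has an entry at least $h$. Take a shortest sequence leading to such a vector, and let $i$ be the place of this entry. The vectors met before the last one are distinct and have all entries less than $h$, so the length is at most $h^d$. Fire the sequence and remove $i$ from $J$. Every place outside the new set $J$ holds at least $h$ chips, which is the invariant.
\item[b.] All vectors of $Q$ have all entries less than $h$. Then $|Q|\leq h^d$. Since $y\leadsto x$, the vector $a_x|_J$ is in $Q$, and a $J$-firable sequence of length less than $h^d$ leads to it. Fire this sequence and stop, with $I=V\setminus J$. The three properties hold.
\end{itemize}
Case a occurs at most $d$ times. Hence $|y|\leq(d+1)h_d^{\,d}\leq h_{d+1}$.
\end{proof}

Fix $I,J,h,H,y,q$ as in the lemma. A \emph{loop} is a $J$-firable sequence leading from $q$ to $q$. By properties 1 and 2, every loop of length at most $H$ is firable in $a_y$. Put
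$$\lambda=h^{(d+1)^3},\qquad W=\lambda^{d+3}.$$
Let $\Gamma$ be the set of shotvectors of the loops of length at most $\lambda$, and let $G$ be the subgroup of $\Z^T$ generated by the shotvectors of all loops. From $h\geq K\geq2d\geq4$ we get $|\Gamma|+1\leq(\lambda+1)^d+1\leq\lambda^{d+1}$ and $2W\leq h^{(d+2)^4}$. Therefore
\begin{equation}\label{sizes}
\lambda h^{d+1}\leq H,\qquad(|\Gamma|+1)K\lambda\leq W,\qquad(2W)^{(2d+1)!}\leq H.
\end{equation}

The next lemma plays the role that the cycle decomposition of Best and Darondeau \cite{BD09} plays for finite persistent systems.

\begin{lem}\label{loops}
Every vector of $G\cap\N^T$ is a sum of vectors of $\Gamma$.
\end{lem}
\begin{proof}
Let $\Gamma_0$ be the set of shotvectors of the loops of length less than $h^{d+1}$, so that $|\Gamma_0|\leq h^{d(d+1)}$. We first check that $\Gamma_0$ generates $G$. For each vector $r$ that lies on a loop, choose shortest $J$-firable sequences $\mu_r$ from $q$ to $r$ and $\nu_r$ from $r$ to $q$. By property 3 their lengths are less than $h^d$. A loop $t_1\cdots t_k$ that passes through $q=r_0,r_1,\dots,r_k=q$ has shotvector
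$$\sum_{i=1}^{k}sh(\mu_{r_{i-1}}\,t_i\,\nu_{r_i})-\sum_{i=1}^{k-1}sh(\mu_{r_i}\,\nu_{r_i}),$$
and all the terms belong to $\Gamma_0$.

Thus every $g\in G\cap\N^T$ is part of a non-negative integral solution $(g,\alpha,\beta)$ of the homogeneous system
$$g+\sum_{\gamma\in\Gamma_0}\alpha_\gamma\gamma=\sum_{\gamma\in\Gamma_0}\beta_\gamma\gamma.$$
It has at most $d$ rows, and we can take $1+S=h^{(d+1)^2+1}$ in Theorem \ref{pottier}. So every solution is a sum of solutions with $|g|+|\alpha|+|\beta|\leq\lambda$. It suffices to prove that $g\in\Gamma$ for such a solution.

The vectors $v=\sum\alpha_\gamma\gamma$ and $v'=\sum\beta_\gamma\gamma$ are shotvectors of loops of length at most $\lambda h^{d+1}\leq H$. These loops are firable in $a_y$. Hence $y+v$ and $y+v'$ belong to $X$, and $y+v\leq y+v'\leq x$. By regularity, a sequence with shotvector $v'-v=g$ leads from $a_{y+v}$ to $a_{y+v'}$. Both configurations restrict to $q$ on $J$. So this sequence is a loop of length $|g|\leq\lambda$.
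\end{proof}

We now choose the end of the execution. The configuration $a'$ below is not assumed to be reachable.

\begin{lem}\label{suffix}
There are a configuration $a'\in\N^V$ and a sequence $\sigma$ of length at most $H$ leading from $a'$ to $a_x$ in $N^x$, such that $a'|_J=q$ and $a'(i)\geq W$ for every $i\in I$.
\end{lem}
\begin{proof}
Reverse the transitions of $N^x$ by exchanging $\pre$ and $\post$. For each $j\in J$ add a place $\bar\jmath$. If a reversed transition increases $j$ by $k\geq0$, it takes $k$ chips from $\bar\jmath$ and gives none. If it decreases $j$ by $k$, it gives $k$ chips to $\bar\jmath$ and takes none. Start from $a_x$, with $h-q(j)$ chips on $\bar\jmath$. Then $j$ and $\bar\jmath$ always hold $h$ chips together. Let $b$ be the configuration with $W$ chips on each $i\in I$, $q(j)$ chips on each $j\in J$, and $h-q(j)$ chips on $\bar\jmath$.

Some sequence leads from $a_y$ to $a_x$ in $N^x$, and by property 3 it keeps the places of $J$ below $h$. So its reverse is firable in the new net. By properties 1 and 2, the reverse ends in a configuration $\geq b$. The new net has at most $2d$ places. By Theorem \ref{rackoff} and \eqref{sizes}, a configuration $\geq b$ is reached in at most $H$ steps. It equals $q$ on $J$, because $j$ and $\bar\jmath$ hold $h$ chips together. Delete the added places and reverse these steps.
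\end{proof}

For $p\in I\cap P$ put $w_p=\min(a'(p),KH)$, so that $W\leq w_p\leq KH\leq c_y(p)$. The system attached to $x$ has one variable $n_\gamma$ for each $\gamma\in\Gamma$:
$$\mathcal{E}(x)=\Big\{\,c_y(p)+\sum_{\gamma\in\Gamma}n_\gamma\,(\Delta\gamma)(p)\geq w_p\ :\ p\in I\cap P\,\Big\}.$$
It asks that the loops leave enough chips for $\sigma$. For $n\in\N^\Gamma$ we put
$$\varphi(n)=y+\sum_{\gamma\in\Gamma}n_\gamma\gamma+sh(\sigma).$$

\begin{lem}\label{necessary}
The system $\mathcal{E}(x)$ has a solution $n\in\N^\Gamma$ with $\varphi(n)=x$.
\end{lem}
\begin{proof}
Both $x-y$ and $sh(\sigma)$ are shotvectors of loops, so $g=x-y-sh(\sigma)$ lies in $G$. If $t\in T\cap J$, then no loop fires $t$, since the place $t$ never receives a chip. In this case $g(t)=0$. If $t\in T\cap I$, then $x(t)-y(t)=a_y(t)\geq KH$, while $\sigma$ has length at most $H$. Thus $g\geq0$. By Lemma \ref{loops} we can write $g=\sum n_\gamma\gamma$ with $n\in\N^\Gamma$, and then $\varphi(n)=x$. Finally $c_y+\Delta g=c_x-\Delta sh(\sigma)=a'|_P$, so $n$ satisfies $\mathcal{E}(x)$.
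\end{proof}

In the other direction we round the points of a segment. The slack $W$ absorbs the rounding errors, as the factor $2|M|$ does in \cite{PP13}. Paths that follow a segment are also a standard tool for vector addition systems.

\begin{lem}\label{sufficient}
If $n\in\N^\Gamma$ is a solution of $\mathcal{E}(x)$, then $\varphi(n)\in X$.
\end{lem}
\begin{proof}
We work in $N$. For $m\in\N^\Gamma$ put $f_m=c_y+\sum m_\gamma\Delta\gamma$. This vector agrees with $q$ on $J\cap P$. Call $m$ \emph{close} if there is $\theta\in[0,1]$ such that $|m_\gamma-\theta n_\gamma|\leq1$ for all $\gamma$. If $m$ is close and $p\in I\cap P$, then by \eqref{sizes}
$$f_m(p)\geq(1-\theta)c_y(p)+\theta f_n(p)-|\Gamma|K\lambda\geq W-|\Gamma|K\lambda\geq K\lambda.$$
So every loop of length at most $\lambda$ is firable in $f_m$.

We can pass from $0$ to $n$ through close vectors, increasing one entry by one at each step. Indeed, let $k=|n|$. For $i=1,\dots,k$ go from $\lfloor(i-1)n/k\rfloor$ to $\lfloor in/k\rfloor$. Each entry increases by at most one, so all the vectors on the way are close, with $\theta=(i-1)/k$. Firing the corresponding loops leads from $c_y$ to $f_n$.

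On each place $p\in P$ we have $f_n(p)\geq a'(p)$ or $f_n(p)\geq KH$. Hence $\sigma$ is firable in $f_n$. This gives an execution with shotvector $\varphi(n)$.
\end{proof}

\begin{theo}\label{main}
In any Petri net, every regular shotvector belongs to a $B$-linear set that is contained in $X$.
\end{theo}
\begin{proof}
Turn $\mathcal{E}(x)$ into a system of at most $d$ equations by adding slack variables. The absolute values in a row sum to at most
$$|\Gamma|K\lambda+1+c_y(p)\leq W+K+Kh_{d+1}<h_{d+1}^{\,2}.$$
Apply Theorem \ref{pottier} to the solution $n$ of Lemma \ref{necessary}. We get $n=n^0+n^1+\dots+n^k$ with $|n^i|\leq h_{d+1}^{\,2d}$, such that $n^0$ plus any non-negative integral combination of $n^1,\dots,n^k$ solves $\mathcal{E}(x)$. Consider the linear set with base $\varphi(n^0)$ and periods $\sum_\gamma n^i_\gamma\gamma$ for $1\leq i\leq k$. It contains $x$, and it is contained in $X$ by Lemma \ref{sufficient}. Its base and periods have norm at most $h_{d+1}+\lambda h_{d+1}^{\,2d}+H\leq B$.
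\end{proof}

This gives a quantitative form of the semilinearity theorems of \cite{LR78,Y81}. For $b\in X$ let
$$\Pi_b=\{\pi\in\N^T:\ |\pi|\leq B,\ \Delta\pi\geq0,\ b+\pi\in X\}.$$

\begin{coro}\label{semilinear}
Let $N$ be weakly persistent.
\begin{itemize}
\item[1.] If $b\in X$ and $\pi\in\Pi_b$, then some sequence with shotvector $\pi$ is firable in every configuration $c\geq c_b$.
\item[2.] $X$ is the union, over all $b\in X$ with $|b|\leq B$, of the linear sets with base $b$ and set of periods $\Pi_b$.
\item[3.] If $R(N)$ is finite, then no place ever holds more than $K+KB$ chips.
\end{itemize}
\end{coro}
\begin{proof}
The first assertion follows from $b\leadsto b+\pi$. Since $\Delta\pi\geq0$, such sequences can be concatenated freely, so the linear sets in the second assertion lie in $X$. Conversely, let a $B$-linear set with base $b$ be contained in $X$. Each of its periods $\pi$ satisfies $c_b+k\Delta\pi\geq0$ for all $k\in\N$, and hence belongs to $\Pi_b$. Theorem \ref{main} now gives the second assertion. If $R(N)$ is finite, then $\Delta\pi=0$ for all these periods, so every reachable configuration is some $c_b$ with $|b|\leq B$.
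\end{proof}

\section{A necessary and sufficient condition for persistence}\label{pers}
Theorem \ref{main} makes no assumption on the net, so it can be applied to a first violation of persistence. We need one more estimate.

\begin{lem}\label{small}
Consider at most $2d$ linear equations or non-strict inequalities in $(x,y)\in\N^T\times\N^T$, whose coefficients and constants are integers of absolute value at most $B$. If they are satisfied by a pair of regular shotvectors, then they are satisfied by some $x,y\in X$ with $|x|,|y|\leq\Lambda$.
\end{lem}
\begin{proof}
By Theorem \ref{main} the two regular shotvectors lie in $B$-linear subsets of $X$. Each of these sets has at most $(B+1)^d\leq2B^d$ distinct periods. Substitute their parametrizations for $x$ and $y$, and add slack variables. We obtain a solvable system of at most $2d$ equations, with row sums at most $4B^{d+2}+2B^2+B+1<B^{d+4}$. By Theorem \ref{pottier} it has a solution of norm at most $B^{2d(d+4)}$. The corresponding vectors $x,y$ are in $X$ and have norm at most $B+B^{2d(d+4)+1}\leq\Lambda$.
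\end{proof}

When the constraints involve only $x$, we apply the lemma with $y=0$.

\begin{theo}\label{criterion}
A Petri net is persistent if and only if no execution of length at most $\Lambda$ ends in a configuration with a conflict.
\end{theo}
\begin{proof}
Suppose that the net is not persistent. Choose $x\in X$ with $|x|$ minimal such that $c_x$ has a conflict. By Lemma \ref{keller}, $x$ is regular. There are distinct transitions $t,u$ and a place $p$ such that
$$c_x\geq\max(\pre_t,\pre_u),\qquad c_x(p)+(\Delta\one_t)(p)\leq\pre_u(p)-1.$$
These $|P|+1$ inequalities force a conflict, and Lemma \ref{small} provides a solution in $X$ of norm at most $\Lambda$. The other direction is immediate.
\end{proof}

A pair $(y,z)$ of distinct elements of $X$ is \emph{blocked} if $y\leq z$ and no transition $t$ with $y(t)<z(t)$ is firable in $c_y$.

\begin{theo}\label{weakcriterion}
A Petri net is weakly persistent if and only if it has no blocked pair $(y,z)$ with $|z|\leq\Lambda+1$.
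\end{theo}
\begin{proof}
A blocked pair contradicts weak persistence. Conversely, let $z\in X$ be a non-regular vector of minimal norm. By minimality there is $y\in X$ with $y\leq z$ and $y\not\leadsto z$. Take such a $y$ with $|y|$ maximal. If some $t$ with $y(t)<z(t)$ were firable in $c_y$, we would have $y\leadsto y+\one_t\leadsto z$. So $(y,z)$ is blocked.

Write $z=x+\one_u$, where $x\in X$ and $u$ is firable in $c_x$. Both $x$ and $y$ are regular, as their norms are less than $|z|$. Let $U$ be the non-empty set of transitions $t$ with $y(t)<z(t)$. For $t\in U$ choose a place $p_t$ that prevents $t$ from firing in $c_y$. Then $(x,y)$ satisfies
$$\begin{array}{ll}
c_x\geq\pre_u,&\\
y(t)=x(t)+\one_u(t)&\text{for }t\notin U,\\
y(t)\leq x(t)+\one_u(t)-1\ \text{ and }\ c_y(p_t)\leq\pre_t(p_t)-1&\text{for }t\in U.
\end{array}$$
There are at most $2d$ constraints. Any solution $(x,y)\in X\times X$ gives a blocked pair $(y,x+\one_u)$, so Lemma \ref{small} finishes the proof.
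\end{proof}

The first criterion leads to the following nondeterministic algorithm.
\begin{quote}
\textbf{Input:} a Petri net $N$.\\
\textbf{Output:} some run answers \emph{conflict} if and only if $N$ is not persistent.\\[1mm]
Set $c:=c_0$ and repeat $\Lambda+1$ times:\\
\hspace*{4ex}if $c$ has a conflict, answer \emph{conflict} and stop;\\
\hspace*{4ex}if no transition is firable in $c$, stop;\\
\hspace*{4ex}guess a transition that is firable in $c$ and fire it.
\end{quote}
It stores one configuration and one counter, so it needs $2^{O(d^2\log d)}\log K$ bits. For the second criterion we guess two executions and keep only their shotvectors. By Savitch's theorem both tests can be made deterministic at the price of squaring the space.

\begin{coro}\label{upper1}
Persistence and weak persistence are decidable in space $2^{O(d^2\log d)}\log^2K$.
\end{coro}

\section{Reachability sets of weakly persistent nets}\label{reach}
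\begin{theo}\label{shortrun}
Let $N$ be weakly persistent and let $c$ be a configuration with entries at most $K$. Then $c\in R(N)$ if and only if an execution of length at most $\Lambda$ leads to $c$.
\end{theo}
\begin{proof}
Apply Lemma \ref{small} to the equations $c_x=c$.
\end{proof}

Containment needs an extra argument. Corollary \ref{semilinear} produces doubly exponentially many linear sets, and the first element outside an arbitrary union of so many linear sets can be much larger than $\Lambda$. What helps here is that a period remains usable in every larger configuration.

\begin{theo}\label{containment}
Let $N_1,N_2$ be weakly persistent nets with the same places, and let $d,K$ be valid for both. Then $R(N_1)\subseteq R(N_2)$ if and only if every configuration of $R(N_1)$ with entries at most $\Lambda$ belongs to $R(N_2)$.
\end{theo}
\begin{proof}
Put $D=B^2$ and $E=D^{d(d+2)}$. Apply the map $x\mapsto c_x$ to the linear sets of Corollary \ref{semilinear}. This writes each $R(N_i)$ as a union of linear sets, which we call its \emph{pieces}. The base and periods of a piece have entries between $0$ and $D$, so a piece has at most $2D^d$ distinct periods. By the first assertion of that corollary, if a piece of $R(N_2)$ has base $b'$ and a period $v'$, then
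\begin{equation}\label{pump}
c\in R(N_2)\ \text{ and }\ c\geq b'\quad\Longrightarrow\quad c+v'\in R(N_2).
\end{equation}

Suppose that a piece of $R(N_1)$, with base $b$ and distinct periods $v_1,\dots,v_r$, is not contained in $R(N_2)$. Choose $c=b+\sum n_iv_i\notin R(N_2)$ with $\sum n_i$ minimal. We claim that $n_i\leq E+D$ for every $i$.

Assume that $n_i>E+D$, and put $v=v_i$. By minimality $b+(E+1)v$ belongs to a piece of $R(N_2)$, say with base $b'$ and periods $v'_j$. So the system
$$kv-\sum_j m_jv'_j=b'-b$$
in the unknowns $k,m_j$ has a non-negative integral solution with $k=E+1$. Its row sums are less than $D^{d+2}$. In the decomposition of Theorem \ref{pottier} every term has norm at most $E$, so one of the homogeneous terms has $k\neq0$. Hence, for some $k$ with $1\leq k\leq E$, the vector $kv$ is a sum of periods $v'_j$.

By minimality $c-kv\in R(N_2)$, and we have $c-kv\geq b+Dv$. Moreover $b+Dv\geq b'$. Indeed, if $v(p)\geq1$ this holds at $p$ because $b'(p)\leq D$, and if $v(p)=0$ it holds because $b'\leq b+(E+1)v$. Repeated use of \eqref{pump} now gives $c\in R(N_2)$, a contradiction.

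The claim shows that the entries of $c$ are at most $D+2D^d(E+D)D\leq D^{(d+1)(d+2)}\leq\Lambda$. The other direction is immediate.
\end{proof}

\begin{coro}\label{upper2}
For weakly persistent nets, reachability, containment and equality of reachability sets are in EXPSPACE.
\end{coro}
\begin{proof}
For reachability, choose $K$ at least as large as the entries of the target, guess an execution as in Theorem \ref{shortrun}, and apply Savitch's theorem. For containment, run through the configurations with entries at most $\Lambda$ and test each of them in both nets. These tests use $\Lambda$ in place of $K$, so the space is still $2^{O(d^2\log d)}\log^2K$. Equality consists of two containments.
\end{proof}

\section{Persistent nets that simulate counter machines}\label{lower}
Let $M$ and $n$ be as in Theorem \ref{machine}, and put $m_i=2^{2^i}$, so that $m_0=2$ and $m_{i+1}=m_i^2$. We construct a persistent net $N_M$ that simulates $M$.

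The net has \emph{control places}, which together hold exactly one chip. Its other places are divided into \emph{levels} $0,\dots,n$. Each level $i<n$ has two counters $v_i,v'_i$, and level $n$ has the counters of $M$. As in \cite{Li76}, a counter $v$ of level $i$ with value $k$ is stored in two places $v$ and $\bar v$, which hold $k$ and $m_i-k$ chips. Level $i$ also contains three places $u_i,\bar u_i,z_i$ and the private places introduced below. It is \emph{clean} if $\bar v$ holds $m_i$ chips for each of its counters $v$, and all its other places are empty.

The net is assembled from \emph{blocks}. A block has an entry and one or two exits, which are control places, and blocks are chained by identifying exits with entries. An \emph{action} is a block with a single transition, which advances the control chip and also has an indicated effect, such as $\bar v\to v$. Every occurrence of a block is a fresh copy, except for the shared blocks $\mathsf{drain}_i$.

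\begin{itemize}
\item The block $\mathsf{move}_i(p,\bar p;r,\bar r)$ is defined for four distinct places of level $i$. It has three private places $o,o_0,o_1$ of level $i$, two exits $zero$ and $nonzero$, and the following transitions:
$$\begin{array}{ll}
\text{opening:}& entry\to o+o_0+in_i,\\[1mm]
\text{side:}& o_0+p\to o_1+r+z_i,\qquad o_1+p\to o_1+r+z_i,\qquad o+\bar p\to o+\bar r+z_i,\\[1mm]
\text{closing:}& out_i+o+o_0\to zero,\qquad out_i+o+o_1\to nonzero.
\end{array}$$
Here $in_i$ and $out_i$ are the entry and the exit of $\mathsf{drain}_i$. When the answer of a move is not used, its two exits are identified.
\item The block $\mathsf{test}(v)$, for a counter $v$ of level $i$, begins with $\mathsf{move}_i(v,\bar v;u_i,\bar u_i)$. Each of the two exits is followed by its own copy of $\mathsf{move}_i(u_i,\bar u_i;v,\bar v)$. The exits of these copies are the two exits of the test.
\item The block $\mathsf{tick}(v)$, for a counter $v$ of level $i$, begins with the action $\bar v\to v$ and then $\mathsf{move}_i(\bar v,v;u_i,\bar u_i)$. After $nonzero$ it performs $\mathsf{move}_i(u_i,\bar u_i;\bar v,v)$ and leaves by the exit $continue$. After $zero$ it performs $\mathsf{move}_i(u_i,\bar u_i;v,\bar v)$ and leaves by the exit $carry$.
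\item The block $\mathsf{repeat}_i(A)$ is defined for an action $A$ on places of level $i$. For $i=0$ it consists of two successive copies of $A$. The block $\mathsf{repeat}_{i+1}(A)$ consists of $A$, then $\mathsf{tick}(v_i)$, and after its $carry$ the block $\mathsf{tick}(v'_i)$. Both exits $continue$ lead back to $A$, and the second $carry$ is the exit of the block.
\item The block $\mathsf{drain}_i$ is a single copy of $\mathsf{repeat}_i(z_i\to0)$, shared by all moves of level $i$.
\end{itemize}

Let $s_i$ be the sum of the places $\bar v$ over the counters $v$ of level $i$. Initially the control chip is the only chip of $N_M$. It passes through $\mathsf{repeat}_i(0\to s_i)$ for $i=0,\dots,n$. It then follows the program of $M$, in which increments, decrements and branchings are replaced by $\bar v\to v$, $v\to\bar v$ and $\mathsf{test}(v)$. On rejection it stops. On acceptance it passes through $\mathsf{repeat}_i(s_i\to0)$ for $i=n,\dots,0$ and arrives at a control place $end$. Since the drains are shared, $N_M$ has $O(n+|M|)$ places and transitions. All its weights are $0$ or $1$.

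A move is \emph{open} between the firing of its opening transition and that of a closing transition. Its private places are empty at all other times. While it is open, $o$ holds one chip, and $o_0,o_1$ hold one chip together. Its side transitions can fire only while it is open, and they touch only places of its own level. In the next lemma the firings of a block include those of the drains it calls. A block is \emph{stuck} if the control chip is inside it and none of these firings is possible.

\begin{lem}\label{blocks}
The following hold for $0\leq i\leq n$.
\begin{itemize}
\item[$(R_i)$] Suppose that the control chip enters $\mathsf{repeat}_i(A)$ while the levels below $i$ are clean. Then the block performs finitely many firings, the chip comes to $A$ at most $m_i$ times, and the block can be stuck only at the entry of $A$. If the chip leaves, then $A$ has been performed exactly $m_i$ times and the levels below $i$ are clean.
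\item[$(M_i)$] Suppose that the control chip enters $\mathsf{move}_i(p,\bar p;r,\bar r)$ while the levels below $i$ are clean, no move of level $i$ is open, $p$ and $\bar p$ hold $m_i$ chips together, and $r,\bar r,z_i$ are empty. Then the block performs finitely many firings and is never stuck. When the chip reaches $out_i$, the former contents of $p,\bar p$ are in $r,\bar r$, the places $p,\bar p,z_i$ are empty, and the levels below $i$ are clean. The exit is $zero$ if and only if $p$ was empty.
\end{itemize}
\end{lem}
\begin{proof}
While the control chip is in the block, the only other transitions that can fire are side transitions of moves that were open on entry. Their level is at least $i$ in $(R_i)$ and greater than $i$ in $(M_i)$. So they affect nothing in the block, except possibly the firability of $A$.

The assertion $(R_0)$ is clear. We show that $(R_i)$ implies $(M_i)$. Each firing of a side transition of the move transfers one chip from $p$ to $r$ or from $\bar p$ to $\bar r$, and adds one chip to $z_i$. There are at most $m_i$ such firings. By $(R_i)$, the control chip reaches $out_i$ only after $m_i$ chips have been taken from $z_i$. At that time the transfer is complete and $z_i$ is empty. If the drain is stuck earlier, then $z_i$ is empty and fewer than $m_i$ chips have been taken from it. So $p$ or $\bar p$ is not empty, and a side transition is firable. Finally, the chip on $o_0$ has passed to $o_1$ exactly when some chip was taken from $p$. This determines the closing transition.

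Now assume $(M_i)$. Then $\mathsf{test}(v)$ reports whether $v$ is zero and restores $v$. If the value of $v$ is less than $m_i$, then $\mathsf{tick}(v)$ adds one to it modulo $m_i$, and leaves by $carry$ exactly when the result is zero. Both blocks leave $u_i,\bar u_i,z_i$ empty and the lower levels clean. So, for $i<n$, the block $\mathsf{repeat}_{i+1}(A)$ counts with the two digits $v_i,v'_i$ in base $m_i$, performs $A$ once for each of the $m_i^2$ values, and returns both digits to zero. This is $(R_{i+1})$.
\end{proof}

The first part of $N_M$ makes the levels clean one after another. From then on the hypotheses of the lemma hold whenever a block is entered. Hence every maximal execution is finite and follows the run of $M$. If $M$ accepts, it ends with one chip on $end$ and no other chip. If $M$ rejects, $end$ never receives a chip.

\begin{lem}\label{noconflict}
In a reachable configuration of $N_M$, no two distinct firable transitions have a common input. In particular $N_M$ is persistent.
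\end{lem}
\begin{proof}
At most one move of each level is open, because $\mathsf{drain}_i$ calls only moves of lower levels. Every transition other than a side transition has a control place as an input. We call it a \emph{control transition}.

At most one control transition is firable. Indeed, a control place other than the places $out_i$ is an input of at most one transition. At $out_i$, only the open move of level $i$ has chips on its private places, and only one of $o_0,o_1$ holds a chip.

Two firable side transitions have no common input. Either they belong to different levels, or they belong to the same move, in which case one of them has inputs $o,\bar p$ and the other has inputs $p$ and one of $o_0,o_1$.

It remains to consider a control transition that shares an input with a side transition of a move of level $i$. It may be an action that takes a chip from a counter of level $i$. Such an action is reached only when no move of level $i$ is open. Otherwise it is a closing transition of the same move, and by $(M_i)$ it is firable only when $p$ and $\bar p$ are empty. In both cases the two transitions are not firable together.
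\end{proof}

We can now state the final result.

\begin{theo}\label{complete}
The following problems are EXPSPACE-complete under polynomial-time reductions.
\begin{itemize}
\item[1.] Deciding whether a Petri net is persistent, and deciding whether it is weakly persistent.
\item[2.] Deciding whether a given configuration is reachable in a persistent net.
\item[3.] Deciding containment, and deciding equality, of the reachability sets of two persistent nets.
\end{itemize}
The same holds in 2 and 3 for weakly persistent nets. All the lower bounds hold for nets with finite reachability sets and weights $0$ and $1$.
\end{theo}
\begin{proof}
Membership follows from Corollaries \ref{upper1} and \ref{upper2} and Lemma \ref{keller}. For hardness we use Theorem \ref{machine} and the closure of EXPSPACE under complement.

The net $N_M$ is persistent, and the configuration with a single chip on $end$ is reachable if and only if $M$ accepts. This proves 2.

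Let $N'$ be $N_M$ with an additional transition $t_1:end\to0$. It is still persistent. If $M$ rejects, then $R(N')=R(N_M)$. If $M$ accepts, then the empty configuration is in $R(N')$ but not in $R(N_M)$. This proves 3.

Let $N''$ be $N'$ with an additional transition $t_2:end\to end$. If $M$ rejects, then $t_1,t_2$ are never firable and $N''$ is persistent. If $M$ accepts, then some execution can be continued by $t_1$ and by $t_2t_1$, but not by $t_1t_2$. So $N''$ is not even weakly persistent. This proves 1.
\end{proof}

\section{Conclusion and perspectives}
We have determined the complexity of recognizing persistent and weakly persistent nets, and of the reachability, containment and equality problems for both classes. All the upper bounds come from Theorem \ref{main}. Its doubly exponential bound is necessary: for a machine that rejects at once, $N_M$ is a terminating persistent net with $O(n)$ places and transitions that puts $2^{2^n}$ chips on one place.

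The theorem also shows that a finite lattice generated by a persistent net has at most $(B+1)^d$ elements. Such a lattice can therefore be listed in doubly exponential time, and the algorithm of \cite{PP13} then decides whether some CFG generates it.

Two questions remain. First, the largest finite number of chips that a persistent net with weights $0$ and $1$ can produce from one chip lies between $2^{2^{\Omega(d)}}$ and $2^{2^{O(d^2\log d)}}$, and we do not know the right order of the top exponent. Second, our lower bound uses places that are inputs of several transitions at different times. It does not apply to nets in which every place is an input of at most one transition, a class that lies between CFGs and persistent nets. It would be interesting to know how small the system $\mathcal{E}(x)$ can be made for that class.

\end{document}
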